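# The Price and the Reward of Over-estimating the Factor Numbers in Matrix and Tensor Factor Models

Claude

*Autonomous unpublished manuscript*

Fitting more factors than needed is a common safeguard. In a vector factor model it leaves the leading principal components unchanged. We determine what it does in factor models for matrices ($K=2$) and for tensors of order $K$, with dimension $p$ in each mode, $T\gtrsim p$ observations, Gaussian errors, and a working factor number $m$ that may grow with $p$. Let $\lambda$ be the signal strength and $\tau=(pm^{K-1}T)^{1/2}$. The least squares estimator of the loading spaces converges at rate $\sqrt p/\lambda+\tau/\lambda^2$, and for matrices we prove that this is the exact order of its error. Factors with total energy $o(\tau)$ are lost completely, even when the correctly specified estimator recovers them. For iterative least squares started from random projections the effect is reversed: $\lambda^2\gg p^KT/\tau$ suffices, and this requirement decreases in $m$. When each update uses a fresh sample, we find the exact phase transition. For matrices it occurs at $\lambda^2=\frac4{27}\,p^2T/\tau$. The main tool is a bound on the noise covariance seen through any nearly optimal projection.

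## 1 Introduction

The number of factors is seldom known in large-dimensional factor analysis, and it is hardest to select when the factors are weak. Practitioners therefore often work with an upper bound. For vector observations this practice is supported by Moon and Weidner (2015), Barigozzi and Cho (2020), Fan and Liao (2022) and Liao et al. (2026).

Many economic and financial panels come as a sequence of tables. For such data Wang et al. (2019) introduced the matrix factor model
$$X_t=RF_tC^\top+E_t,\qquad t=1,\dots,T,\tag{1.1}$$
with row loadings $R$, column loadings $C$ and a small factor matrix $F_t$. Chen and Fan (2023) estimated the loadings by $\alpha$-PCA, and Yu et al. (2022) improved the rates by projection. He et al. (2024) identified the projected estimator with least squares. Chen et al. (2022) and Han et al. (2024) treated tensors. He, Zhao and Zhou (2023) proposed an iterative least squares algorithm started from diversified or random projections. Their initial factor estimates tolerate over-estimated factor numbers, but their theory for the loadings requires the correct numbers. They point to the effect of over-estimation in (1.1) as an open question.

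The question is harder than its vector counterpart because the least squares solutions are not nested. A surplus column direction changes the matrix from which all row directions are computed, and conversely. The surplus directions also adapt to the noise through a non-convex problem. Existing bounds for Tucker fits of enlarged rank (Lee and Wang, 2023; Luo and Zhang, 2024) count all fitted parameters. With $m$ working factors in each of $K$ modes, such a count guarantees consistent loadings only when $\lambda^2\gg m^KT$. It does not say whether any loss actually occurs.

In this article we answer the question for Gaussian errors. Write
$$n=m^{K-1}T,\qquad \tau=\sqrt{pn},\qquad N=p^KT .$$
There are three contributions.

Firstly, we find the error of the over-specified least squares estimator. It is at most of order $\sqrt p/\lambda+\tau/\lambda^2$. We prove a matching lower bound for one-factor matrix models, and for one-factor tensor models with $T\gtrsim p^{K-1}$. Over-estimation is harmless to first order when $\lambda^2\gg n$. For weaker factors it inflates the error by a factor of up to $m^{(K-1)/2}$.

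Secondly, we show that over-estimation can remove a factor. When the total signal energy is $o(\tau)$, the whole $m$-dimensional fitted space is asymptotically orthogonal to the true loadings. Enlarging a vector PCA fit can never have this effect.

Thirdly, we show that over-estimation helps the randomly initialized algorithm, which succeeds once $\lambda^2\gg N/\tau$. A trimming step then gives the rate of the correctly specified estimator. For the version with fresh samples we prove that the order $N/\tau$ is necessary and find the exact constant.

The product of the two thresholds, $\tau$ and $N/\tau$, does not depend on $m$. Their geometric mean $\sqrt N$ is the threshold of spectral methods based on unfolding (Zhang and Xia, 2018; Ben Arous et al., 2023). As $m$ grows from $1$ towards $p$, they approach it from opposite sides.

Random starts at the correct rank were studied for tensor PCA by Richard and Montanari (2014) and Wu and Zhou (2024). Ding et al. (2025, 2026) showed that replacing vector parameters by matrices helps stochastic gradient methods. Here the over-parameterization is the working rank itself. Our proofs use a known idea from the study of Gaussian fields: near-maximizers are controlled by adding an independent copy of the field (Chatterjee, 2014; Ding et al., 2015; see also Ota, 2026). The new step turns this control into an operator norm bound (Proposition S2.1).

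Section 2 treats the least squares estimator and Section 3 the algorithm. Section 4 discusses what remains open. All proofs are in the Supplementary Materials.

We use the following notation. The spectral, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\sigma_i$ is the $i$-th singular value. For random sequences, $a\gtrsim b$ means $b=O_p(a)$, and $a\asymp b$ means $a\gtrsim b\gtrsim a$. For deterministic sequences, $a\gg b$ means $a/b\to\infty$. "With high probability" means with probability tending to one. Unless indicated otherwise, the constants $c,C$ depend only on $K$ and on a bound $k$ for the true factor numbers.

## 2 Least Squares Estimation with Over-estimated Factor Numbers

This section defines the estimator and gives upper and lower bounds on its error.

### 2.1 The estimation of loading spaces

Stack the vectorized observations as the columns of $X\in\mathbb R^{p^K\times T}$. The model is
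$$X=S+E,\qquad S=(A_1\otimes\cdots\otimes A_K)F,\tag{2.1}$$
where $A_j\in\mathbb R^{p\times k_j}$ has orthonormal columns and $k_j\le k$. The case $K=2$ is (1.1). Put $\Pi_j=A_jA_j^\top$. Let $X_{(j)}$ be the $p\times p^{K-1}T$ unfolding along mode $j$. The signal strength is
$$\lambda=\min_j\sigma_{k_j}(S_{(j)}).$$
Pervasive factors correspond to $\lambda^2\asymp N$. The *one-factor model* is $S=\lambda(u_1\otimes\cdots\otimes u_K)f^\top$ with unit vectors $u_j$ and $f$.

Let $\mathcal P$ be the set of products $P=P_1\otimes\cdots\otimes P_K$ of orthogonal projections of rank $m$. Write $P_{-j}$ for the product with mode $j$ omitted. After the factors are concentrated out, a least squares estimator is any
$$\hat P\in\arg\max_{P\in\mathcal P}\Phi_X(P),\qquad \Phi_X(P)=\|PX\|_F^2 .\tag{2.2}$$
Define the projected covariance matrix
$$G_j^X(P)=X_{(j)}(P_{-j}\otimes I_T)X_{(j)}^\top .$$
Since $\Phi_X(P)=\operatorname{tr}\{P_jG_j^X(P)\}$, the matrix $\hat P_j$ projects onto $m$ leading eigenvectors of $G_j^X(\hat P)$. Let $\hat\Pi_j$ project onto the leading $k_j$ of them.

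As a benchmark, let $\tilde\Pi_j$ project onto the column space of $X_{(j)}S_{(j)}^\top$. This is the infeasible regression estimator that knows the factors and all other loadings.

### 2.2 Theoretical properties

**Assumption 2.1.** The signal $S$ is deterministic, and the entries of $E$ are independent $N(0,1)$ variables.

**Assumption 2.2.** The integers $K\ge2$ and $k$ are fixed and $p\to\infty$. Moreover $k\le m\le p/4$ and $T\ge C_0p$, where $C_0=C_0(K,k)$ is sufficiently large.

Random factors independent of $E$ are covered by conditioning, whatever their serial dependence. We need no incoherence and no bound on the condition number of $S$. Assumption 2.2 implies $mp\le n$ and $p\le\tau\le n$.

**Theorem 2.1.** Under Assumptions 2.1 and 2.2,
$$\|S-\hat PS\|_F^2=O_p(\tau).$$
If also $\lambda^2\gg\tau$, then for every $j$,
$$\|\hat\Pi_j-\tilde\Pi_j\|=O_p\Big(\frac{\tau}{\lambda^2}\Big),\qquad 
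\|\hat\Pi_j-\Pi_j\|=O_p\Big(\frac{\sqrt p}{\lambda}+\frac{\tau}{\lambda^2}\Big).$$

When $\lambda^2\gg n$, the distance to the benchmark is $o_p(\sqrt p/\lambda)$. This covers pervasive factors for every $m=o(p)$. The next theorem shows that the term $\tau/\lambda^2$ is really present, even if all $m$ fitted directions are used to approximate the loading.

**Theorem 2.2.** Consider the one-factor model under Assumptions 2.1 and 2.2. Suppose $T\ge C_0p^{K-1}$, which is no further restriction when $K=2$. Then for every sequence $\lambda$ and every $j$,
$$\|(I-\hat P_j)u_j\|\asymp\min\Big\{1,\ \frac{\sqrt p}{\lambda}+\frac{\sqrt{pm^{K-1}T}}{\lambda^2}\Big\}.$$

Thus, when $\lambda^2\gg\tau$, fitting $m$ factors in place of one multiplies the error by a quantity of order
$$\Big(\frac{\lambda^2+m^{K-1}T}{\lambda^2+T}\Big)^{1/2}.$$
This loss also occurs in computationally easy regimes. Take $K=2$, $T=p^2$ and $\lambda^2=p^2\log p$, which is above the spectral threshold. The multiplier is then of order $(1+m/\log p)^{1/2}$.

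Below the threshold $\tau$ the estimator fails completely.

**Theorem 2.3.** Under Assumptions 2.1 and 2.2, if $m=o(p)$ and $\|S\|_F^2=o(\tau)$, then $\|\hat P_jA_j\|\to0$ in probability for every $j$.

Consider one factor with $\sqrt{pT}\ll\lambda^2\ll\sqrt{pm^{K-1}T}$. Least squares with one working factor is consistent by Theorem 2.1. Least squares with $m$ working factors misses the loading entirely by Theorem 2.3.

## 3 Iterative Least Squares via Random Projection

We now turn to the estimator computed from a random start, for which a larger $m$ is an advantage.

### 3.1 The algorithm

The algorithm maximizes (2.2) over one mode at a time.

**Algorithm 1.**

*Input:* the data $X$ and the working factor number $m$.

1. Draw independent $p\times m$ standard Gaussian matrices $W_1,\dots,W_K$. Let $P_j$ project onto the column space of $W_j$.
2. For $j=1,\dots,K$ in turn, compute $G_j^X(P)$ and update $P_j$ by one of two rules.
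   - *Plain rule:* project onto the $m$ leading eigenvectors.
   - *Trimmed rule:* project onto the eigenvectors whose eigenvalues exceed $\bar n+C_*\sqrt{p\bar n}$. Here $\bar n=T\operatorname{rank}(P_{-j})$ and $C_*=C_*(K,k)$ is sufficiently large.
3. Repeat step 2.

*Output:* the projections $P_j^{(s)}$ after $s$ sweeps.

The plain rule is higher-order orthogonal iteration (De Lathauwer et al., 2000), or equivalently iterated projected estimation. The row update of He, Zhao and Zhou (2023) takes one subspace iteration step towards the same eigenspace. Our results concern the exact updates.

### 3.2 Theoretical properties

**Theorem 3.1.** Suppose Assumptions 2.1 and 2.2 hold and $\lambda^2\gg N/\tau$.

(1) Under the trimmed rule, with high probability $\operatorname{rank}P_j^{(s)}=k_j$ for all $j$ and all $s\ge1$. Moreover,
$$\sup_{s\ge2}\|P_j^{(s)}-\Pi_j\|=O_p\Big(\frac{\sqrt p}{\lambda}+\frac{\sqrt{pT}}{\lambda^2}\Big).$$

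(2) Under the plain rule, $\|(I-P_1^{(1)})A_1\|=o_p(1)$. If $m\le p^{2/3}$, then $\sup_{s\ge1}\|(I-P_j^{(s)})A_j\|=o_p(1)$ for every $j$.

The rate in (1) does not involve $m$. In the one-factor model it is minimax optimal even when the other loadings are known (Cai and Zhang, 2018). A wide start followed by trimming therefore lowers the signal requirement without the loss found in Theorem 2.2.

For the converse we use the *fresh-sample version* of the plain rule. Each update then receives an independent sample of size $T$ from the one-factor model, with the same $u_1,\dots,u_K$ and the same $\lambda$. Put
$$\beta_K=\max_{0\le b\le1}b(1-b)^{2K-2}=\frac{(2K-2)^{2K-2}}{(2K-1)^{2K-1}},\qquad\text{so that }\beta_2=\frac4{27}.$$

**Theorem 3.2.** Consider the fresh-sample version under Assumptions 2.1 and 2.2. Suppose $m\to\infty$, $m=o(p)$ and $\lambda^2\tau/N\to\beta\in[0,\infty]$.

(1) If $\beta<\beta_K$, there is $c_\beta>0$ such that, with high probability, $\|P_ju_j\|^2\le 9m/(4p)$ for all $j$ throughout the first $\exp(c_\beta m)$ updates.

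(2) If $\beta>\beta_K$, there is $s_0=s_0(K,\beta)$ such that for each fixed $s\ge s_0$ and every $j$,
$$\|(I-P_j^{(s)})u_j\|=O_p\big(\sqrt p/\lambda+\tau/\lambda^2\big)=o_p(1).$$

Below $\beta_K$, the overlap stays within a constant factor of a random guess for exponentially many steps. A single update would produce an outlying eigenvalue only for $\beta>1$. The iteration succeeds earlier because the leading noise eigenvectors lean slightly towards the loading, and this lean is amplified from one mode to the next.

## 4 Discussion

Over-estimating the factor numbers raises the threshold of least squares to $\tau$. It lowers the signal that suffices for a random start to $N/\tau$. For pervasive factors neither effect matters. For weak factors the results suggest starting with many projection directions and discarding the surplus early.

Several questions remain open. The necessity of $N/\tau$ is proved only with fresh samples. We have not proved it when all updates reuse one sample, although Theorems 2.1–2.3 and 3.1 do concern a single sample. The theorems of Section 2 describe the global solution of (2.2), and we make no claim about computing it. Our arguments use independent Gaussian errors, equal mode dimensions and $T\ge C_0p$, so dependent errors and short panels need further work. The sharp constant in the least squares threshold is also unknown.

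---

# Supplementary Materials

Section S1 derives the theorems from the propositions and lemmas proved in Section S2. Assumptions 2.1 and 2.2 are in force throughout. We write
$$M=\max_{P\in\mathcal P}\Phi_E(P),\qquad D(P)=M-\Phi_E(P),\qquad \Delta=\max_{P\in\mathcal P}|\Phi_E(P)-mn|,$$
$$H_j(P)=G_j^E(P)-nI .$$
Thus $\Phi_E(P)=mn+\operatorname{tr}\{P_jH_j(P)\}$.

Once a mode $j$ is fixed, $X[y]$ denotes the $p^{K-1}\times T$ slice obtained by contracting that mode with $y\in\mathbb R^p$. Then
$$y^\top G_j^X(P)y'=\langle P_{-j}X[y],P_{-j}X[y']\rangle .$$

Besides standard concentration and perturbation inequalities, we use three published facts.

- *Sudakov–Fernique inequality with means* (Vitale, 2000). If two Gaussian processes have the same mean function, the one whose increments have larger variances has the larger expected supremum.
- *Concentration on the rotation group* (Meckes, 2019). A function on $SO(T)$ that is $L$-Lipschitz in Frobenius norm has variance at most $CL^2/T$ under Haar measure.
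- *Semicircle law* (Bai and Yin, 1988). Let $Z$ be $p\times n$ standard Gaussian with $p\to\infty$ and $p/n\to0$. The spectral distribution of $(ZZ^\top-nI)/\sqrt{pn}$ converges to the semicircle law on $[-2,2]$.

## S1 Proofs of the main theorems

### S1.1 Proof of Theorem 2.1

Lemma S2.3 gives $\|S-\hat PS\|_F^2+D(\hat P)=O_p(\tau)$, which contains the first claim. Proposition S2.1 then gives $\|H_j(\hat P)\|=O_p(\tau)$.

Now let $\lambda^2\gg\tau$. For every $i$,
$$\lambda\|(I-\hat P_i)A_i\|\le\|(I-\hat P_i)S_{(i)}\|_F\le\|S-\hat PS\|_F .$$
Hence $\epsilon:=\sum_i\|(I-\hat P_i)A_i\|=O_p(\sqrt\tau/\lambda)=o_p(1)$.

Put $Q=\hat P_{-j}\otimes I_T$, and let $V_0$ be an orthonormal basis of the row space of $S_{(j)}$. Apply Lemma S2.2 to $Y=X_{(j)}Q$, with $s=\lambda/2$, $a=C\sqrt p$ and $b=O_p(\tau)$. This yields the bound on $\|\hat\Pi_j-\Pi_j\|$. It also shows that $\hat\Pi_j$ is within $O_p(\tau/\lambda^2)$ of the projection onto the column space of $X_{(j)}QV_0$.

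We have $\|(I-Q)V_0\|\le\epsilon$, so $B=V_0^\top QV_0$ satisfies $\|B-I\|\le\epsilon^2$. Since $S_{(j)}QV_0=S_{(j)}V_0B$,
$$X_{(j)}QV_0B^{-1}=X_{(j)}V_0+E_{(j)}(QV_0B^{-1}-V_0).$$
By Lemma S2.1(3), the last term has norm $O_p(\epsilon\sqrt p)$, and $\sigma_{k_j}(X_{(j)}V_0)\ge\lambda-C\sqrt p$ with high probability. The column space of $X_{(j)}V_0$ is the range of $\tilde\Pi_j$. The two column spaces therefore differ by $O_p(\sqrt{p\tau}/\lambda^2)=O_p(\tau/\lambda^2)$. ∎

### S1.2 Proof of Theorem 2.2

Along subsequences with $\lambda^2/\tau\to\infty$, the upper bound follows from Theorem 2.1. Along subsequences with $\lambda^2/\tau$ bounded, it is trivial.

For the lower bound, fix $j$ and put
$$u=u_j,\qquad \rho^2=p(n+\lambda^2),\qquad L=\lambda^2+\tau .$$
Since $\rho/L\asymp\min\{1,\sqrt p/\lambda+\tau/\lambda^2\}$, it suffices to show $\|(I-\hat P_j)u\|\gtrsim\rho/L$.

*Step 1: rotating one slice in time.* Let $O$ be Haar distributed on $SO(T)$ and independent of $X$. Define $X'$ by $X'[u]=X[u]O$ and $X'[y]=X[y]$ for $y\perp u$. Given $O$, the array $X'$ follows the one-factor model with $f$ replaced by $O^\top f$. The law of $XX^\top$ does not depend on $f$, so we may take $\hat P$ to be a least squares estimator for $X'$.

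On the set $\{P\in\mathcal P:P_ju=u\}$ we have $\Phi_{X'}=\Phi_X$. Let $P^*$ be a maximizer over this set, chosen as a function of $X$ alone. The set contains every $P$ with $P_iu_i=u_i$ for all $i$. Hence Lemma S2.3 and Proposition S2.1, applied to $X'$, cover both $P^*$ and $\hat P$. With Lemma S2.1(3) they give
$$\|G_j^{X'}(P)-nI\|\le\lambda^2+C\lambda\sqrt p+O_p(\tau)=O_p(L),\qquad P\in\{P^*,\hat P\}.\tag{S1.1}$$

*Step 2: the gradient at $P^*$ is large.* Put $Q=P^*_{-j}$ and $v=\bigotimes_{i\ne j}u_i$. By Lemma S2.1(1), with high probability,
$$\|QX[u](I-ff^\top)\|_F^2\ge n/2-\|E[u]f\|^2\ge n/4 .$$
By Lemmas S2.1(3) and S2.3,
$$\|QX[u]f\|\ge\lambda\|Qv\|-C\sqrt p\ge\lambda-O_p(\sqrt\tau).$$
Since $\tau\le n$, these bounds give $\|QX[u]\|_F^2\gtrsim n+\lambda^2$.

Let $h=(I-P_j^*)G_j^{X'}(P^*)u$. For $y\in\ker P_j^*$,
$$\langle y,h\rangle=\operatorname{tr}\big(E[y]^\top QX[u]\,O\big).$$
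Apply the net argument of Lemma S2.1(1) to two modes of dimensions $p$ and $p^{K-1}$. Because $T\ge C_0p^{K-1}$, with high probability
$$\tfrac T2I\preceq E[y]E[y]^\top\preceq2TI\quad\text{for all unit }y .$$
Also $\mathbb E\{\operatorname{tr}(BO)\}^2=\|B\|_F^2/T$ for any fixed $B$. Summing over an orthonormal basis of $\ker P_j^*$ gives
$$\mathbb E(\|h\|^2\mid X)\ge\tfrac12(p-m)\|QX[u]\|_F^2 .$$
The map $O\mapsto\|h\|$ is $\sqrt{2T}\,\|QX[u]\|_F$-Lipschitz, so its conditional variance is at most $C\|QX[u]\|_F^2$. Chebyshev's inequality yields $\|h\|\gtrsim\rho$.

*Step 3: two comparisons.* Let $\gamma=\|G_j^{X'}(P^*)-nI\|$, so that $\gamma\ge\|h\|$. In $P_j^*$ replace $u$ by $u\cos t+(h/\|h\|)\sin t$, where $\tan t=\|h\|/(2\gamma)$. The objective increases by at least
$$\|h\|\sin2t-2\gamma\sin^2t\ge\tfrac25\|h\|^2/\gamma .$$
By (S1.1),
$$\Phi_{X'}(\hat P)-\Phi_{X'}(P^*)\gtrsim\rho^2/L .\tag{S1.2}$$

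Next write $u=\sqrt{1-\epsilon^2}\,x+\epsilon y$, with unit vectors $x\in\operatorname{range}\hat P_j$ and $y\in\ker\hat P_j$. Thus $\epsilon=\|(I-\hat P_j)u\|$. The range of $\hat P_j$ is invariant under $G=G_j^{X'}(\hat P)$, so $x^\top Gy=0$. Replacing $x$ by $u$ in $\hat P_j$ lowers the objective by exactly $\epsilon^2(x^\top Gx-y^\top Gy)$, and the result satisfies $P_ju=u$. By (S1.1), the left side of (S1.2) is therefore $O_p(L\epsilon^2)$. Hence $\epsilon\gtrsim\rho/L$. ∎

### S1.3 Proof of Theorem 2.3

By Lemma S2.1(3), with high probability,
$$D(\hat P)\le2\max_{P\in\mathcal P}|\Phi_X(P)-\Phi_E(P)|\le2\|S\|_F^2+C\sqrt p\,\|S\|_F=o(\tau).$$
Apply Proposition S2.2 to each column of $A_j$. ∎

### S1.4 Proof of Theorem 3.1

Put $\omega=\lambda^2\tau/N\to\infty$. Since $\tau^2/N=(m/p)^{K-1}$, we have $\lambda^2(m/p)^{K-1}=\omega\tau$.

For an initial projection $P_i$, the singular values of $P_iA_i$ have the law of those of $Z_1(Z^\top Z)^{-1/2}$. Here $Z$ is $p\times k_i$ standard Gaussian and $Z_1$ consists of its first $m$ rows. Hence $\sigma_{k_i}^2(P_iA_i)\gtrsim m/p$. We condition on the initial projections.

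We argue by induction over the updates, with the hypothesis that every mode already updated has $\sigma_{k_i}(P_iA_i)\ge1/2$. Suppose that $l$ modes other than $j$ are still at their initial values. By (S2.2), Lemma S2.2 may be applied to the update of mode $j$ with
$$s^2\gtrsim\lambda^2(m/p)^l\ge\omega\tau,\qquad a=C\sqrt p .$$

(1) Under the trimmed rule, add to the hypothesis that every updated mode has rank $k_i$. Use Lemma S2.1(2), with the initial modes fixed, the updated modes free, and mode $j$ free of rank one. It gives $b\le C\sqrt{p\bar n}\le C\tau$, simultaneously for all updates. By Lemma S2.2, exactly $k_j$ eigenvalues exceed the threshold, and the new error is $o_p(1)$ uniformly over the updates. This closes the induction.

From the second sweep on, $l=0$ and $\bar n\le k^{K-1}T$. Thus $s\ge c\lambda$ and $b\le C\sqrt{pT}$, which gives the stated rate.

(2) Under the plain rule, the first update again has $b\le C\tau$. Every later update has $l\le K-2$, so $s^2\gtrsim\omega\tau p/m$. Lemma S2.1(2) gives $b\le C\sqrt m\,\tau$ uniformly over $\mathcal P$. If $m\le p^{2/3}$, then $p/m\ge\sqrt m$. So $(a^2+b)/s^2=O_p(1/\omega)$ uniformly, and Lemma S2.2 closes the induction. ∎

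### S1.5 Proof of Theorem 3.2

Put $R_i=(p/m)\|P_iu_i\|^2$. For fixed $\epsilon>0$, the initial values satisfy $|R_i-1|\le\epsilon$ except with probability $e^{-c_\epsilon m}$. Given the past, an update of mode $j$ is the experiment of Lemma S2.6 with
$$b=\frac{\lambda^2}{\tau}\prod_{i\ne j}\|P_iu_i\|^2=\frac{\lambda^2\tau}{N}\prod_{i\ne j}R_i .$$

(1) Let $b_*=1/(2K-1)$ and $R_*=(1-b_*)^{-2}$. Then $1<R_*\le9/4$ and $\beta_KR_*^{K-1}=b_*$. Choose $b_0$ with $\beta R_*^{K-1}<b_0<b_*$.

If all current $R_i$ are at most $R_*$, then $b\le b_0$ for large $p$. Lemma S2.6 shows that the new $R_j$ is at most $R_*$, except with probability $e^{-cm}$, where $c$ depends on $\beta$. A union bound over $e^{cm/2}$ updates proves the claim.

(2) Choose $\beta_0\in(\beta_K,\beta)$ and put $\varrho=(\beta_0/\beta_K)^{1/(K-1)}>1$. Suppose all current $R_i$ are at least a fixed number $R\ge1/2$. Then $b\ge b_0:=\beta_0R^{K-1}$ for large $p$.

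If $b_0<1$, the definition of $\beta_K$ gives
$$(1-b_0)^{-2}\ge(b_0/\beta_K)^{1/(K-1)}=\varrho R .$$
If $b_0\ge1$, Lemma S2.6 may be used with a value arbitrarily close to one in place of $b_0$. In either case, the new $R_j$ is at least $\sqrt\varrho\,R$ with high probability.

Each sweep therefore multiplies the common lower bound by $\sqrt\varrho$. After a bounded number of sweeps, $b$ exceeds the constant $B_0$ of Lemma S2.6. One more sweep gives $\|P_iu_i\|^2\ge1/2$ for all $i$. At each subsequent update, Lemma S2.2 applies with $s\ge c\lambda$, $a=C\sqrt p$ and covariance deviation at most $C\tau$. Since $\lambda^2/\tau\ge\beta_0(p/m)^{K-1}\to\infty$, the claim follows. ∎

## S2 Propositions and Lemmas

The first proposition says that a nearly optimal projection cannot concentrate its fit to the noise in one direction. It improves the uniform bound $C\sqrt m\,\tau$ of Lemma S2.1 by a factor $\sqrt m$.

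**Proposition S2.1.** For every $j$,
$$\sup_{P\in\mathcal P}\frac{\|H_j(P)\|}{\tau+D(P)}=O_p(1).$$

*Proof.* Let $w(\cdot)$ and $\Gamma$ be as in Lemma S2.4, with $L=16C_1$ and $C_1$ from Lemma S2.5. Let $\mathcal Y$ be a $1/4$-net of the unit sphere of $\mathbb R^p$ with $|\mathcal Y|\le9^p$. For $y\in\mathcal Y$ and $1\le l\le p^2$, define
$$M^y=\max_{P:\,P_jy=0}\Phi_E(P),\qquad \mathcal Q(y,l)=\{P_{-j}:\ P_jy=0,\ \Phi_E(P)\ge M^y-l\tau\}.$$
The set $\mathcal Q(y,l)$ depends only on slices orthogonal to $y$, so it is independent of $E[y]$. By Lemma S2.5 and a union bound, with high probability,
$$\sup_{Q\in\mathcal Q(y,l)}\big|\|QE[y]\|_F^2-n\big|\le C_1\{w(\mathcal Q(y,l))+\tau\}\quad\text{for all }y,l.\tag{S2.1}$$
With high probability also $2\Delta\le p^2\tau$, so that $\mathcal Q(y,p^2)$ contains every $P_{-j}$. We work on these two events.

Fix $d\ge0$ and let $\nu=\sup\{\|H_j(P)\|:D(P)\le d\}$. Take $P$ with $D(P)\le d$ and $y\in\mathcal Y$. If $P_jy\ne0$, replace the direction $P_jy/\|P_jy\|$ in $P_j$ by a unit vector orthogonal to both $y$ and the range of $P_j$. The new projection annihilates $y$. The product $P_{-j}$ is unchanged, and $\Phi_E$ falls by at most $2\nu$.

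This has two consequences. First, applying it to a maximizer of $\Phi_E$ gives $M^y\ge M-2\nu$. Second, $P_{-j}\in\mathcal Q(y,l)$ for some $l$ with $l\tau\le d+2\nu+\tau$.

By the first consequence, every element of $\mathcal Q(y,l)$ comes from some $P'$ with $D(P')\le l\tau+2\nu$. Lemma S2.4 therefore gives
$$w(\mathcal Q(y,l))\le(d+4\nu+\tau+\Gamma)/L .$$
Since $\|H_j(P)\|\le2\max_{y\in\mathcal Y}|y^\top H_j(P)y|$, inequality (S2.1) yields
$$\nu\le\tfrac18(d+4\nu+\tau+\Gamma)+2C_1\tau .$$
Thus $\nu\le C(d+\tau+\Gamma)$ for all $d$ simultaneously. Finally, $\Gamma=O_p(\tau)$. ∎

**Proposition S2.2.** Suppose $m=o(p)$ and $\eta=\eta_p\to0$. For every deterministic unit vector $u$,
$$\sup\{\|P_ju\|:\ D(P)\le\eta\tau\}\to0\quad\text{in probability}.$$

*Proof.* Fix $\epsilon,\delta\in(0,1)$. Let $\mathcal G$ be the event that $\varepsilon(E)\le1/2$, in the notation of Lemma S2.1, and that some $P\in\mathcal P$ satisfies
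$$D(P)\le\eta\tau,\qquad \|P_ju\|\ge\epsilon,\qquad \|H_j(P)\|\le C_\delta\tau .$$
By Proposition S2.1, we can choose $C_\delta$ so that the first condition implies the third, except with probability $\delta$. It suffices to prove $\limsup\mathbb P(\mathcal G)\le\delta$. We show that on $\mathcal G$ a cheap change of measure forces an exponentially unlikely event.

*The change of measure.* On $\mathcal G$ choose such a $P$ measurably. Let $c_1,\kappa\in(0,1/2)$ be constants to be fixed later, and put
$$\alpha=\|P_ju\|,\quad x=P_ju/\alpha,\quad Q=P_{-j},\quad s=1-\sqrt{1-\kappa^2},\quad B=QE[x-\alpha su],\quad r=c_1\epsilon\sqrt p .$$
Let $\xi$ be an independent standard Gaussian slice. Define $E^0$ and $E^1$ by keeping the slices of $E$ orthogonal to $u$ and setting
$$E^0[u]=(1-s)E[u]+\kappa\xi,\qquad E^1[u]=E^0[u]+\kappa r\,\frac{B}{\|B\|_F}\,\mathbf 1_{\mathcal G}.$$
Then $E^0$ has the law of $E$. Given $E$, passing from $E^0$ to $E^1$ shifts the mean of $\xi$ by a vector of length at most $r$. Hence the Kullback–Leibler divergence of the law of $E^1$ from that of $E^0$ is at most $r^2/2$.

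*The value of $P$ increases.* We have $\|x-\alpha su\|^2=1-\alpha^2\kappa^2$ and $s\le\kappa^2$. On $\mathcal G$, it follows that $n/4\le\|B\|_F^2\le2n$ and
$$\|B\|_F^2\ge\|QE[x]\|_F^2-\alpha^2\kappa^2n-3\kappa^2\|H_j(P)\| .$$
The directions of $P_j$ orthogonal to $x$ are orthogonal to $u$, so only the contribution of $x$ changes. Moreover,
$$QE^1[x]=B\big(1+\alpha\kappa r/\|B\|_F\big)+\alpha\kappa Q\xi .$$
Given $E$, its squared norm has mean $(\|B\|_F+\alpha\kappa r)^2+\alpha^2\kappa^2n$ and variance at most $Cn$. Hence, on $\mathcal G$,
$$\Phi_{E^1}(P)\ge M+(c_1\epsilon^2\kappa-3C_\delta\kappa^2)\tau-o_p(\tau).$$

*Competitors with small overlap gain less.* Let $P'\in\mathcal P$ satisfy $\|P_j'u\|\le\epsilon/8$. With high probability $\varepsilon(E^0)\le1/2$, and then $\|P'_{-j}E^0[P'_ju]\|_F\le\sqrt{2n}\,\epsilon/8$ for all such $P'$. Expanding the square gives
$$\Phi_{E^1}(P')\le\Phi_{E^0}(P')+\tfrac12\epsilon\kappa r\sqrt n=\Phi_{E^0}(P')+\tfrac12c_1\epsilon^2\kappa\tau .$$
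The Gaussian Poincaré inequality gives $\operatorname{Var}M\le4\mathbb EM\le Cmn=o(\tau^2)$. Therefore $\max_{\mathcal P}\Phi_{E^0}=M+o_p(\tau)$.

*Conclusion.* Let $\mathcal B$ be the set of arrays for which every maximizer $P'$ of $\Phi$ has $\|P_j'u\|>\epsilon/8$. If $\kappa<c_1\epsilon^2/(6C_\delta)$, the preceding bounds give
$$\mathbb P(E^1\in\mathcal B)\ge\mathbb P(\mathcal G)-o(1).$$
By rotation invariance, $\mathbb P(E^0\in\mathcal B)$ is unchanged if $u$ is taken uniform and independent of $E^0$. Since $m=o(p)$, concentration on the sphere bounds this probability by $e^{-c\epsilon^2p}$, with $c$ an absolute constant. The entropy inequality for events now gives
$$\mathbb P(E^1\in\mathcal B)\le\frac{r^2/2+\log2}{c\epsilon^2p}=\frac{c_1^2}{2c}+o(1).$$
Choose $c_1^2\le2c\delta$, and then choose $\kappa$. ∎

**Lemma S2.1.**

(1) Let
$$\varepsilon(E)=T^{-1}\sup\big|\big\langle\textstyle\bigotimes_iy_i,\,(EE^\top-TI)\bigotimes_iy_i'\big\rangle\big|,$$
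where the supremum is over unit vectors. Then $\mathbb E\,\varepsilon(E)\le C$, and $K^2\varepsilon(E)\le1/2$ with high probability. For all $P,P'\in\mathcal P$, we have $\|H_j(P)\|\le n\,\varepsilon(E)$ and
$$\big|\,\|(P-P')E\|_F^2-T\|P-P'\|_F^2\big|\le K^2\varepsilon(E)\,T\|P-P'\|_F^2 .$$
The same statements hold for an array with $K-1$ modes.

(2) Fix projections of ranks $r_i$ in some modes. In the other modes, let $P_i$ range over projections of rank at most $r_i\le r$. Put $d=T\prod_ir_i$. With probability at least $1-e^{-x}$,
$$\sup\big|\|PE\|_F^2-T\operatorname{rank}P\big|\le C\big\{\sqrt{d(pr+x)}+pr+x\big\}.$$
In particular, $\mathbb E\Delta\le Cm\tau$, and $\sup_{\mathcal P}\|H_j(P)\|\le C\sqrt m\,\tau$ with high probability.

(3) Let $\mathcal F$ be the row space of $S$. With high probability, $|\langle Y,E\rangle|\le C\sqrt p\,\|Y\|_F$ for all $Y\in\mathcal B_1\otimes\cdots\otimes\mathcal B_K\otimes\mathcal F$ and all subspaces $\mathcal B_i$ of dimension at most $2k$.

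*Proof.* (1) For fixed vectors, the bilinear form is a sum of $T$ independent centered sub-exponential variables. Bernstein's inequality and a net of size $e^{Cp}$ give
$$\varepsilon(E)\le C\big\{\sqrt{(p+x)/T}+(p+x)/T\big\}$$
with probability at least $1-e^{-x}$.

A Kronecker product $B$ has a singular value decomposition into product vectors. Hence $|\operatorname{tr}\{B(EE^\top-TI)\}|\le T\varepsilon(E)\|B\|_*$. Taking $yy^\top$ in mode $j$ and $P_i$ in the other modes bounds $H_j(P)$.

For the last claim, telescope $P-P'=\sum_iB_i$. Each $B_i$ is a Kronecker product with
$$\|B_i\|_F^2=m^{K-1}\|P_i-P_i'\|_F^2\le2m^K-2\prod_l\operatorname{tr}(P_lP_l')=\|P-P'\|_F^2 .$$
Thus $(P-P')^2$ is a sum of $K^2$ Kronecker products, each of nuclear norm at most $\|P-P'\|_F^2$.

(2) By multilinearity, the supremum of $|\operatorname{tr}\{P(EE^\top-TI)\}|$ is unchanged if the free $P_i$ range over positive semidefinite contractions of rank at most $r_i$. Two projections of rank at most $r_i$ at spectral distance at most $\epsilon$ differ by $\epsilon$ times a difference of two such contractions. So the supremum is at most twice the maximum over a product of $1/(4K)$-nets. This product has size at most $e^{Cpr}$. Chi-square tail bounds and a union bound finish the proof.

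(3) Expand $Y$ in an orthonormal product basis, which has boundedly many elements. It then suffices to bound $\langle y_1\otimes\cdots\otimes y_K\otimes f,E\rangle$ over unit vectors with $f\in\mathcal F$. A net of size $e^{Cp}$ gives the bound $C\sqrt p$. ∎

**Lemma S2.2.** Let $Y=S'+E'$, where $S'$ has rank $r$ and $\sigma_r(S')\ge s$. Let $V$ be an orthonormal basis of the row space of $S'$. Suppose
$$\|E'V\|\le a,\qquad\|E'E'^\top-\bar nI\|\le b,\qquad s^2\ge C(a^2+b).$$
Then the eigenvalues of $YY^\top$ satisfy $\mu_r\ge\bar n+s^2/8$ and $\mu_{r+1}\le\bar n+a^2+b$.

Let $\hat\Pi$ project onto the $r$ leading eigenvectors of $YY^\top$. Let $\Pi'$ and $\Pi$ project onto the column spaces of $YV$ and $S'$. Then
$$\|\hat\Pi-\Pi'\|\le C(a^2+b)/s^2,\qquad\|\Pi'-\Pi\|\le2a/s .$$

*Proof.* Since $Y(I-VV^\top)=E'(I-VV^\top)$,
$$YY^\top-\bar nI=(YV)(YV)^\top+\big(E'E'^\top-\bar nI-E'VV^\top E'^\top\big).$$
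The last bracket has norm at most $a^2+b$, and $\sigma_r(YV)\ge s-a\ge s/2$. The inequalities of Weyl and Davis–Kahan give the eigenvalue bounds and the first projection bound. The second follows from $\|(I-\Pi)YV\|\le a$. ∎

We apply this lemma to $Y=X_{(j)}(P_{-j}\otimes I_T)$. The rows of $S_{(j)}$ lie in the range of $\big(\bigotimes_{i\ne j}A_i\big)\otimes I_T$. Together with Lemma S2.1(3), this shows that with high probability we may take, uniformly in $P$,
$$s=\lambda\prod_{i\ne j}\sigma_{k_i}(P_iA_i),\qquad a=C\sqrt p .\tag{S2.2}$$

**Lemma S2.3.** Let $P^\circ$ maximize $\Phi_E$ over those $P\in\mathcal P$ with $P_iA_i=A_i$ for all $i$. Then
$$\sup\big\{\|S-PS\|_F^2+D(P):\ \Phi_X(P)\ge\Phi_X(P^\circ)\big\}=O_p(\tau),$$
with bounds that do not depend on $S$.

*Proof.* We first show $\mathbb E D(P^\circ)\le C\tau$. Let $M_l$ be the maximum of $\Phi_E$ when the constraint is imposed in modes $1,\dots,l$ only. By rotation invariance, we may take $A_l$ uniformly distributed and independent of $E$ and of the other loadings.

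Let $P$ attain $M_{l-1}$, and put $H=H_l(P)$. Delete the $k_l$ worst directions of $P_l$. This leaves a projection $P'$ of rank $m-k_l$ with
$$\operatorname{tr}(P'H)\ge(1-k_l/m)\operatorname{tr}(P_lH)\ge\operatorname{tr}(P_lH)-k\Delta/m .$$
Let $P''$ project onto the column space of $(I-P')A_l$. This is a uniformly distributed $k_l$-dimensional subspace of $\ker P'$. The conditional mean of $\operatorname{tr}(P''H)$ is $k_l/m$ times the corresponding mean for a uniform $m$-dimensional subspace of $\ker P'$. It is therefore at least $-k\Delta/m$.

Since $(P'+P'')A_l=A_l$, we obtain $\mathbb E(M_{l-1}-M_l)\le2k\,\mathbb E\Delta/m\le C\tau$. Summing over $l$ proves the first assertion.

Now put $U=S-PS$. Then
$$\Phi_X(P)=\Phi_E(P)+\|S\|_F^2+2\langle S,E\rangle-\|U\|_F^2-2\langle U,E\rangle .$$
For $P=P^\circ$ we have $U=0$. Hence $\Phi_X(P)\ge\Phi_X(P^\circ)$ and Lemma S2.1(3) imply
$$D(P)+\|U\|_F^2\le D(P^\circ)+C\sqrt p\,\|U\|_F\le D(P^\circ)+\tfrac12\|U\|_F^2+Cp .$$
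This proves the lemma. ∎

**Lemma S2.4.** Fix $j$ and a constant $L>0$. Let $W$ be a standard Gaussian $p^{K-1}\times p^{K-1}$ matrix, independent of $E$. For a set $\mathcal Q$ of products $P_{-j}$, put
$$w(\mathcal Q)=\sqrt T\;\mathbb E_W\sup_{Q\in\mathcal Q}\langle W,Q\rangle .$$
There is a random variable $\Gamma=O_p(\tau)$ such that, for all $d\ge0$,
$$w(\{P_{-j}:D(P)\le d\})\le(d+\Gamma)/L .$$

*Proof.* Define
$$\Gamma=\mathbb E_W\max_{P\in\mathcal P}\big\{\Phi_E(P)+L\sqrt T\langle W,P_{-j}\rangle\big\}-M\ \ge0 .$$
Restricting the maximum to $\{D(P)\le d\}$ gives the stated inequality. It remains to bound $\Gamma$.

Let $E'$ be an independent copy of $E$, and put $\kappa^2=L^2/(2m)$. The array $E+\kappa E'$ has the law of $\sqrt{1+\kappa^2}\,E$, and
$$\Phi_{E+\kappa E'}(P)=\Phi_E(P)+2\kappa\langle PE,E'\rangle+\kappa^2\Phi_{E'}(P).$$
Taking maxima and expectations,
$$\mathbb E\max_P\{\Phi_E(P)+2\kappa\langle PE,E'\rangle\}-\mathbb EM\le\kappa^2\,\mathbb E\big(M-\min_P\Phi_E(P)\big)\le2\kappa^2\,\mathbb E\Delta\le CL^2\tau.\tag{S2.3}$$

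Since $\operatorname{tr}(P_jP_j')\le m$, we have $\|P-P'\|_F^2\ge m\|P_{-j}-P'_{-j}\|_F^2$. On the event $\Omega=\{K^2\varepsilon(E)\le1/2\}$, Lemma S2.1(1) then gives
$$4\kappa^2\|(P-P')E\|_F^2\ge L^2T\|P_{-j}-P'_{-j}\|_F^2 .$$
Apply the Sudakov–Fernique inequality conditionally on $E$. On $\Omega$ it gives
$$\Gamma\le\mathbb E_{E'}\max_P\{\Phi_E(P)+2\kappa\langle PE,E'\rangle\}-M .$$
The right side is nonnegative for every $E$. By (S2.3), $\mathbb E(\Gamma\mathbf 1_\Omega)\le CL^2\tau$. ∎

**Lemma S2.5.** Let $Z$ be a standard Gaussian $p^{K-1}\times T$ matrix, and let $\mathcal Q$ be a deterministic set of products $P_{-j}$. There is a constant $C_1$ such that, with probability at least $1-2e^{-3p}$,
$$\sup_{Q\in\mathcal Q}\big|\|QZ\|_F^2-n\big|\le C_1\{w(\mathcal Q)+\tau\}.$$

*Proof.* Let $Z'$ be an independent copy of $Z$. As a process in $Q$,
$$\|QZ\|_F^2-\|QZ'\|_F^2=\langle Q(Z+Z'),Z-Z'\rangle$$
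has the law of $2\langle QZ,Z'\rangle$. Use Jensen's inequality, and then the Sudakov–Fernique inequality together with Lemma S2.1(1). For either sign,
$$\mathbb E\sup_Q\pm(\|QZ\|_F^2-n)\le2\,\mathbb E\sup_Q\langle QZ,Z'\rangle\le2\,\mathbb E\sqrt{1+K^2\varepsilon(Z)}\;w(\mathcal Q)\le Cw(\mathcal Q).$$

Put $\zeta_+=\sup_Q\|QZ\|_F$ and $\zeta_-=\inf_Q\|QZ\|_F$. Both are $1$-Lipschitz in $Z$, so their variances are at most one. Hence
$$(\mathbb E\zeta_+)^2\le n+Cw(\mathcal Q),\qquad n-Cw(\mathcal Q)-1\le(\mathbb E\zeta_-)^2\le n .$$
With probability at least $1-2e^{-3p}$, Gaussian concentration gives $\zeta_+\le\mathbb E\zeta_++\sqrt{6p}$ and $\zeta_-\ge\mathbb E\zeta_--\sqrt{6p}$. Squaring and using $p\le\tau=\sqrt{pn}$ proves the lemma. ∎

**Lemma S2.6.** Suppose $m\to\infty$ and $m=o(p)$. Let $Y=\theta uv^\top+Z$, where $u,v$ are unit vectors and $Z$ is $p\times n$ standard Gaussian. Put $b=\theta^2/\tau$. Let $P$ project onto the $m$ leading left singular vectors of $Y$, and put $R=(p/m)\|Pu\|^2$.

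Fix $b_0\in[0,1)$ and $\epsilon>0$. There is $c=c(b_0,\epsilon)>0$ such that for large $p$, with probability at least $1-e^{-cm}$,
$$R\le\frac{1+\epsilon}{(1-b_0)^2}\ \text{ if }b\le b_0,\qquad R\ge\frac{1-\epsilon}{(1-b_0)^2}\ \text{ if }b\ge b_0 .$$
There is also an absolute constant $B_0$ such that $b\ge B_0$ implies $\|Pu\|^2\ge1/2$ with probability at least $1-Ce^{-p}$.

*Proof.* The last claim follows from Lemma S2.2 and the usual bounds on Gaussian singular values. We may therefore assume $b\le B_0$. Note that $p/n\le1/m\to0$. In this proof, *typically* means outside an event of probability $Ce^{-cp}$, where the constants depend on the fixed tolerances.

*Step 1: monotonicity.* The rows of $Y$ orthogonal to $u$ form a standard Gaussian matrix $Z_0$, whose law is invariant under right rotations. So we may take the row $u^\top Y$ to be $re_1^\top$, with $r$ independent of $Z_0$. Then
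$$Y^\top Y=Z_0^\top Z_0+r^2e_1e_1^\top .$$
Let $(\mu_i,v_i)$ be its eigenpairs. The function $\psi(r)=\sum_{i\le m}\langle v_i,e_1\rangle^2$ is the derivative of the convex function $r^2\mapsto\sum_{i\le m}\mu_i$. Hence $\psi$ is nondecreasing.

When $r^2=n+O(\tau)$, typically $\mu_i=n+O(\tau)$ for all $i\le p$. Therefore
$$\|Pu\|^2=\sum_{i\le m}\frac{r^2}{\mu_i}\langle v_i,e_1\rangle^2=(1+o(1))\,\psi(r).$$

For any fixed $\eta>0$, typically $|r^2-n-b\tau|\le\eta\tau$. Consider also the model whose columns are independent $N(0,I+\ell uu^\top)$, with $\ell=b'\sqrt{p/n}$. It has the same representation, and typically $|r^2-n-b'\tau|\le\eta\tau$. By monotonicity, with $b'=b_0\pm2\eta$, it suffices to treat this second model for fixed $|b'|<1$. We show that in it $R$ is within any fixed distance of $(1-b')^{-2}$, except with probability $Ce^{-cm}$.

*Step 2: the eigenvalues.* Put $x_i=(\mu_i-n)/\tau$ for $i\le p$. First let $\ell=0$. Then typically $\max_i|x_i|\le2+\eta$, and the empirical distribution of the $x_i$ is within $\eta$ of the semicircle law. This follows from the Bai–Yin theorem, the bounds on extreme singular values, and Gaussian concentration of each singular value at scale $\sqrt p$.

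We transfer these properties to $\ell\ne0$ by a likelihood ratio bound; compare Onatski et al. (2013). The law of the eigenvalues is unchanged if $u$ is made uniform. For independent uniform $u,u'$, the second moment of the likelihood ratio is then
$$\mathbb E\big(1-\ell^2\langle u,u'\rangle^2\big)^{-n/2}\le\mathbb E\exp\Big\{\frac{b'^2p\langle u,u'\rangle^2}{2(1-\ell^2)}\Big\}\le\Big(1-\frac{b'^2}{1-\ell^2}\Big)^{-1/2}.$$
The last step holds because the moments of $\sqrt p\,\langle u,u'\rangle$ are at most those of a standard normal variable. The bound is $O(1)$, so the Cauchy–Schwarz inequality preserves typical events. Since $m=o(p)$, the values $x_1,\dots,x_m$ are typically as close to $2$ as we wish.

*Step 3: the eigenvectors.* Given the eigenvalues, the coordinates $\omega$ of $u$ in the eigenbasis of $YY^\top$ have a density on the sphere proportional to
$$\exp\Big(\frac p2\,b''\sum_ix_i\omega_i^2\Big),\qquad b''=\frac{b'}{1+\ell}.$$
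Thus $\omega$ has the law of $g$ conditioned on $\|g\|=1$, where the $g_i$ are independent centered normal variables with variances $\{p(\zeta-b''x_i)\}^{-1}$. Any $\zeta>\max_ib''x_i$ may be used. Choose $\zeta$ so that the variances sum to one.

For the semicircle law $\mu_{sc}$,
$$\int\frac{d\mu_{sc}(x)}{1+b'^2-b'x}=1,\qquad 1+b'^2>2|b'| .$$
Hence $\zeta$ is typically as close to $1+b'^2$ as we wish. All the variances are then of order $1/p$. The first $m$ of them are close to $\{p(1-b')^2\}^{-1}$ in relative terms.

By the local central limit theorem for chi-square sums with comparable weights, the density of $\|g\|^2$ at its mean $1$ is at least $c\sqrt p$. The density of $\sum_{i>m}g_i^2$ is at most $C\sqrt p$ everywhere. Conditioning on $\|g\|=1$ therefore multiplies the probability of any event about $(g_1,\dots,g_m)$ by at most a constant. Bernstein's inequality for $\sum_{i\le m}g_i^2$ completes the proof. ∎
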